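\documentclass[10pt,conference]{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\ind}{\mathbf{1}}
\begin{document}

\title{Free Energy from Ground States for $q$-ary Alphabet: Entropy Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loop calculus \cite{CC06,CC07} writes the partition function $Z$ of a graphical model as the Bethe value times an exponentially long series. It leaves open how large this correction is and how well it can be estimated. We reduce both questions, at the scale of the free energy, to zero temperature. For every $q$-ary model, $\ln Z$ is approximated by the optimum of a random model that is only a constant times larger and consists of the same interactions and of external fields. Hence, for every family of interactions with arbitrary fields, the free energy can be approximated exactly as well as the Maximum-A-Posteriori (MAP) value. One semidefinite program attains the ratio that is optimal under Unique Games hardness. On graphs of large girth, the error of the Bethe approximation is bounded in both directions by the integrality gap of the linear programming relaxation of MAP, and this gap cannot be replaced by a smaller one.
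\end{abstract}

The paper proceeds in four steps. Section \ref{sec:ent} represents the entropy of one variable by a small optimization problem. Section \ref{sec:tower} uses it to build the entropy tower, in which a constant number of copies of the model are glued along a random tree. We prove that the optimum of the tower approximates $\ln Z$, with no assumption on the signs of the interactions, on the graph, or on correlation decay. Section \ref{sec:alg} turns every guarantee for the MAP value into the same guarantee for the free energy. This answers, for every finite family of nonnegative interactions with centered fields, the question of Li and Risteski \cite{LR16} about the best worst-case approximation of $\ln Z$. The optimal ratio is also found for two models without fields: it is $0.878\ldots$ for the antiferromagnetic Ising model and the inverse of Grothendieck's constant for bipartite Ising models. Section \ref{sec:bethe} addresses the question, raised in \cite{CC07}, of how the true and the Bethe free energies compare. For example, the ferromagnetic Potts model with arbitrary fields satisfies
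\[
Z_B(2\beta)\,e^{-O(W/g)}\le Z(\beta)\le Z_B(\beta/2)\,e^{O(W/g)}
\]
on every graph of girth $g$, where $Z_B$ is the Bethe value and $W$ is the total coupling strength. The factor $2$ cannot be lowered below $2-2/q$.

We first fix the notation. A model has sites $i=1,\dots,n$ with variables $\sigma_i\in[q]=\{0,\dots,q-1\}$, $q\ge2$, and factors $a$. Its log-weight is
\begin{equation}
H({\bm\sigma})=\sum_i h_i(\sigma_i)+U({\bm\sigma}),\quad
U=\sum_a w_a\,\phi_{a}({\bm\sigma}_a).
\label{H}
\end{equation}
The fields $h_i$ are arbitrary real functions. The weights are positive, and $W=\sum_aw_a$. Each interaction $\phi_a$ belongs to a fixed finite list $\phi$, has at most $k$ arguments, and satisfies $\max\phi_a-\min\phi_a\le1$. Forney-style models with positive factors are covered by taking their edges as sites. We write
\[
Z=\sum_{\bm\sigma}e^{H({\bm\sigma})},\qquad \OPT=\max_{\bm\sigma}H({\bm\sigma}),
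\]
and $\mu=e^H/Z$. With $S$ denoting the Shannon entropy, every random configuration $X$ satisfies the Gibbs inequality
\begin{equation}
\E H(X)+S(X)\le\ln Z,
\label{gibbs}
\end{equation}
with equality when $X$ has law $\mu$. If $\psi$ is a second list of interactions of the same arities, superscripts, as in $Z^\phi$ and $Z^\psi$, indicate which list is used on the same graph with the same weights and fields.

\section{Zero-Temperature Formulation of Entropy}
\label{sec:ent}

Let $\Xi$ be a set of $K$ marks. For a map $z:\Xi\to[q]$, let $p_z$ be the law of $z(\xi)$ for a uniform mark $\xi$. We call a function $R(z)$ an \emph{entropy gadget} of accuracy $\eta$ if
\begin{enumerate}
\item[(a)] $R(z)\le S(p_z)$ for every $z$;
\item[(b)] for every law $p$ on $[q]$ there is a random $z$ with $\E p_z=p$ and $\E R(z)\ge S(p)-\eta$.
\end{enumerate}

The first gadget is made of fields. It is a discrete version of the Gumbel representation used in \cite{HJ12}. Let $G_0,\dots,G_{q-1}$ be independent Gumbel variables of mean zero. Recall that $\max_\sigma(\ln p_\sigma+G_\sigma)$ has mean zero and that the maximizer $X_p$ has law $p$. Thus every random index $X$ of law $p$, however it depends on the $G_\sigma$, satisfies
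\begin{equation}
\E G_X\le-\E\ln p_X=S(p),
\label{gumbel}
\end{equation}
with equality for $X=X_p$. Cut the real line into $L$ intervals of equal Gumbel probability. Let the mark $\xi$ list the intervals containing $G_0,\dots,G_{q-1}$, so that $K=L^q$, and set
\begin{equation}
R(z)=\frac1K\sum_{\xi}\gamma(\xi,z(\xi)),\quad \gamma(\xi,\sigma)=\E[G_\sigma\mid\xi].
\label{fieldgadget}
\end{equation}
Then $R(z)=\E G_{z(\xi)}$, and (a) follows from Eq.~(\ref{gumbel}). For (b), draw each $z(\xi)$ from the conditional law of $X_p$ given $\xi$. This gives $\E p_z=p$ and
\[
\E R(z)=\E\gamma(\xi,X_p)\ge S(p)-q\,\E|G_0-\gamma(\xi,0)|.
\]
The last term is $O(q\ln L/L)$, because the bounded intervals have total length $O(\ln L)$ and $G_0$ has bounded conditional mean deviation on the two unbounded ones. Subtracting $q^{-1}\sum_\sigma\gamma(\xi,\sigma)$ from $\gamma(\xi,\cdot)$ does not change $R$. We therefore take these fields to be \emph{centered}, that is, to sum to zero over $\sigma$.

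For $q=2$ there is a second gadget, made only of the cut interaction $\ind[\sigma\ne\sigma']$. Let $s(\cdot)$ be the binary entropy function, let $\Xi=\{1,\dots,L\}\times\{+,-\}$, and set
\begin{equation}
R(z)=\sum_{j=1}^L c_j\,\ind[z(j,+)\ne z(j,-)],
\label{cutgadget}
\end{equation}
where $c_j=s(\frac{j}{2L})-s(\frac{j-1}{2L})$. These weights are positive and decreasing. If $r$ pairs are cut, both colors have frequency at least $r/2L$, so $R(z)\le s(r/2L)\le S(p_z)$. For (b), let $p\le1/2$ be the probability of the rarer color, and round $2Lp$ to a neighboring integer $r$ without bias. Give the rarer color exactly to the marks $(1,+),\dots,(r,+)$. Then $R(z)=s(r/2L)\ge s(p)-s(1/2L)$.

Both gadgets have $\eta\to0$ as $L\to\infty$. The field gadget is used below unless we say otherwise.

\section{Entropy Tower for $q$-ary alphabet}
\label{sec:tower}

Fix a gadget, a height $T$, and a branching number $m$ divisible by $K$. The nodes of depth $t$ in our tree are the words of length $t$ in the letters $1,\dots,m$. Each site $i$ independently receives the following random data $\omega_i$:
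\begin{itemize}
\item a uniform level $t_i\in\{1,\dots,T\}$;
\item for each node $u$ of depth $t_i-1$, an independent map $\xi_{i,u}:\{1,\dots,m\}\to\Xi$, uniform among the \emph{balanced} maps, which take each value $m/K$ times.
\end{itemize}
The tower has one variable $z_{i,u}(\xi)\in[q]$ for each such pair $i,u$ and each mark $\xi$. A leaf $\ell=(j_1,\dots,j_T)$ reads from these variables a configuration $x^\ell$ of the original model:
\[
x^\ell_i=z_{i,u}\big(\xi_{i,u}(j_{t_i})\big),\qquad u=(j_1,\dots,j_{t_i-1}).
\]
The objective of the tower and its optimum are
\begin{align}
\hat H(z)&=m^{-T}\sum_\ell H(x^\ell)+\sum_i m^{1-t_i}\sum_uR(z_{i,u}),
\label{tower}\\
\Phi&=\max_z\hat H(z).\nonumber
\end{align}
This is again a model of the form (\ref{H}). It has at most $Km^{T-1}n$ sites and $m^T$ copies of each factor. With the field gadget it has the same interactions and the same total weight $W$. Its random data do not depend on $H$.

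The construction combines several known ideas. Exact sequential Gumbel representations of $\ln Z$, with one stage per variable, are due to Hazan and Jaakkola \cite{HJ12}. Liu and Yin \cite{LY26} turned such a representation into a concave program for binary log-supermodular models and solved it by a low-degree search. Sampled trees are standard in multistage stochastic programming \cite{Sh06}. Random batches of variables are controlled by the pinning argument of \cite{Mo08,AGR24}, and we couple them as in \cite{Ma86}. What is needed here is that constant height and constant branching suffice for every model, while the interactions stay intact.

Let $B_t$ be the set of sites of level $t$. The subscript ${<}t$ refers to the sites of lower levels. We bound $\Phi$ from each side.

\emph{Upper bound.} Fix the levels, and let $z^*$ be a maximizer, chosen as a function of the random data. Condition the data on an event ${\cal E}$ of probability $e^{-s}>0$. Let $\ell$ be an independent uniform leaf, and let $X$ be the configuration it reads from $z^*$. We show that $X$ has almost as much entropy as the gadgets credit to it.

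Fix a level $t$, write $B=B_t$, and condition on the ancestor $u$ of $\ell$ of depth $t-1$. Then
\[
A=\big(X_{<t},\,(z^*_{i,u})_{i\in B}\big)
\]
is a function of the data, with at most $q^{n+K|B|}$ values. Put $\zeta(j)=(\xi_{i,u}(j))_{i\in B}$. There are at least $K^m/(m+1)^K$ balanced maps, and conditioning on ${\cal E}$ multiplies probabilities by at most $e^s$. So the entropy of $(\zeta(1),\dots,\zeta(m))$ is at least $|B|(m\ln K-K\ln(m+1))-s$. Subtract the entropy of $A$ and use subadditivity. For the next letter $j_t$ of the leaf, which is uniform and independent of the data, we get
\begin{gather}
S(\zeta(j_t)|A)\ge\frac1m\sum_jS(\zeta(j)|A)\ge|B|\ln K-\Delta_t,
\label{marks}\\
\Delta_t=\big[K|B|\ln(q(m+1))+n\ln q+s\big]/m .\nonumber
\end{gather}
By balance, each single mark $\zeta_i(j_t)$ is uniform and independent of the data. Since $X_i=z^*_{i,u}(\zeta_i(j_t))$, property (a) gives
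\begin{align*}
S(\zeta_i(j_t)|X_i,A)&=\ln K-\E S(p_{z^*_{i,u}})\\
&\le\ln K-\E R(z^*_{i,u}).
\end{align*}
The vector $X_B$ is a function of $\zeta(j_t)$ and $A$. Hence
\begin{align*}
S(X_B|A)&=S(\zeta(j_t)|A)-S(\zeta(j_t)|X_B,A)\\
&\ge\sum_{i\in B}\E R(z^*_{i,u})-\Delta_t .
\end{align*}
The average of the left side over $u$ is at most $S(X_B|X_{<t})$. Summing over $t$, we find that the expectation of the gadget term of $\hat H(z^*)$ is at most $S(X)+\sum_t\Delta_t$. Its other term has expectation $\E H(X)$, so Eq.~(\ref{gibbs}) yields
\[
\E[\Phi\mid{\cal E}]\le\ln Z+\sum_t\Delta_t .
\]
Take ${\cal E}=\{\Phi>\ln Z\}$, if this event is possible, and multiply by $e^{-s}$. Since $se^{-s}\le1$, averaging over the levels gives
\begin{gather}
\E(\Phi-\ln Z)_+\le\kappa n,
\label{upper}\\
\kappa=\big[K\ln(q(m+1))+T(1+\ln q)\big]/m .\nonumber
\end{gather}

\emph{Lower bound.} We construct a random assignment $z$ from the root downward. Along with it we attach to every node of depth $t$ an auxiliary configuration $Y_{\le t}$ distributed according to $\mu$.

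Suppose that a node $u$ of depth $t-1$ carries $Y_{<t}$. For $i\in B_t$, let $p_i$ be the law of $\sigma_i$ under $\mu(\cdot|Y_{<t})$. Draw the maps $z_{i,u}$ from property (b) for $p_i$, independently of each other and of the maps $\xi_{i,u}$. Conditionally on everything along the path to $u$, the values $X_{B_t}$ read at any given child have the product law $\prod_ip_i$.

Couple this product law with the law of $\sigma_{B_t}$ under $\mu(\cdot|Y_{<t})$ one site at a time. At site $i$, use a maximal coupling of $p_i$ with the $\mu$-law of $Y_i$ given all previously chosen coordinates of $Y$. At each child, draw $Y_{B_t}$ from this coupling conditionally on the observed $X_{B_t}$. This completes the induction.

At a uniform leaf we obtain a pair $X=x^\ell$ and $Y$, where $Y$ has law $\mu$. The coordinates $X_i$ and $Y_i$ have the same law, since each has conditional law $p_i$. For given levels with $t_i=t$, the inequalities of Pinsker and Jensen give $\Prob(X_i\ne Y_i)\le\sqrt{I_i/2}$, where
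\[
I_i=I_\mu\big(\sigma_i;\,\sigma_{B_t\setminus i}\mid\sigma_{<t}\big)
\]
is a conditional mutual information. Fix the levels of all sites other than $i$. By the chain rule, the sum of $I_i$ over the $T$ possible values of $t_i$ is at most $\ln q$. Averaging over the levels therefore gives, for every $i$,
\begin{equation}
\Prob(X_i\ne Y_i)\le\delta=\sqrt{\ln q/(2T)} .
\label{couple}
\end{equation}
For any given levels, property (b) shows that the gadget term has expectation at least
\[
\sum_iS_\mu(\sigma_i|\sigma_{<t_i})-\eta n\ge S(\mu)-\eta n .
\]
The fields have equal expectations at $X$ and at $Y$. The equality case of Eq.~(\ref{gibbs}) now gives
\[
\E\Phi\ge\ln Z-\eta n-\E[U(Y)-U(X)].
\]
Combining this with Eq.~(\ref{upper}), we obtain
\begin{equation}
\E|\Phi-\ln Z|\le(2\kappa+\eta)n+\E[U(Y)-U(X)].
\label{main}
\end{equation}

Let $D_i$ be the largest change of $U$ caused by changing $\sigma_i$ alone, and let $D=\sum_iD_i$. The last term in Eq.~(\ref{main}) is at most $\delta D$. Choosing first $T$ and $L$, and then $m$, we arrive at the main formula.

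\begin{theorem}\label{th:tower}
For every $q$ and $\varepsilon>0$, and for either gadget when $q=2$, there are tower parameters such that for every $n$, all fields, and every function $U:[q]^n\to\mathbb R$,
\[
\E|\Phi-\ln Z|\le\varepsilon(n+D).
\]
For the models (\ref{H}), $D\le kW$. For fixed $q$ and $\varepsilon\to0$, one can take $Km^T=\exp(O(\varepsilon^{-2}\ln\varepsilon^{-1}))$.
\end{theorem}

The dependence on $D$ can be removed, and hard constraints allowed, by adding one attractive interaction. Let $d$ be a metric on $[q]$ with nonzero values in $[d_0,1]$. For any $H$ with values in $[-\infty,\infty)$ and $Z>0$, put
\begin{equation}
H_\lambda(x)=\max_y\Big[H(y)-\lambda\sum_id(x_i,y_i)\Big].
\label{soft}
\end{equation}
Taking $y=x$, and then bounding the maximum by a sum, gives
\[
Z\le\sum_xe^{H_\lambda(x)}\le Z\,(1+qe^{-\lambda d_0})^n .
\]
Moreover, $U=H_\lambda$ has $D\le\lambda n$. Choose $\lambda$ first and the tower afterwards. Then the tower of $H_\lambda$ approximates $\ln Z$ within $\varepsilon n$ in the mean, whatever the weights. Written out, this tower has a separate copy $y^\ell$ of the model at each leaf, joined to $x^\ell$ by the metric interaction.

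\section{Relation to MAP approximation algorithms}
\label{sec:alg}

Bounds on $\ln Z$ have been obtained from MAP values before. Perturbing only the fields gives bounds that may be far apart \cite{HJ12}. Hashing gives accurate estimates, but adds parity constraints that change the MAP problem \cite{EGSS13}. Other guarantees depend on the graph \cite{CS21} or require a mean-field regime \cite{JKR19}. Binary log-supermodular models admit an additive error $\varepsilon n$ \cite{LY26}. For Ising models, Li and Risteski \cite{LR16} adapted individual rounding algorithms so that they retain a constant fraction of the entropy.

With the tower no adaptation is needed. Apply Theorem \ref{th:tower} and Markov's inequality to two lists $\phi$ and $\psi$ on the same random tower. For the opposite direction, multiply $H$ by a large $\beta$ and use
\begin{equation}
\beta\,\OPT\le\ln\sum_{\bm\sigma}e^{\beta H({\bm\sigma})}\le\beta\,\OPT+n\ln q .
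\label{cold}
\end{equation}
This gives the following equivalence. Throughout, rounding the gadget weights to rationals costs an arbitrarily small multiple of $n$.

\begin{theorem}\label{th:equiv}
Fix $\phi$, $\psi$ and $\varepsilon>0$. Suppose that an algorithm returns a number in $[\OPT^\phi,\OPT^\psi]$ for every model. Then one call to it, on a model larger by a constant factor, returns with probability at least $3/4$ a number in
\[
\big[\ln Z^\phi-\varepsilon(n+W),\ \ln Z^\psi+\varepsilon(n+W)\big].
\]
Conversely, solving the second problem for every $\varepsilon$ solves the first up to $\varepsilon W$ for every $\varepsilon$.
\end{theorem}

We next determine the best approximation ratio. A $\rho$-approximation returns, with probability at least $3/4$, a number in $[\rho\ln Z,\ln Z]$. Ratios depend on additive constants, so we take the interactions nonnegative and the fields centered. A centered field is a nonnegative combination of the $q$ functions $\ind[\sigma=c]-1/q$. Our models are thus the instances of a generalized constraint satisfaction problem with a finite list of payoffs. Here a site may appear in a factor more than once.

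Raghavendra \cite{Ra08} defined a semidefinite relaxation $\SDP\ge\OPT$ of every such problem, computable to any prescribed accuracy in polynomial time, and proved the following. Take an instance of total weight one with relaxed value $c$ and optimum $c'$, and any $\eta'>0$. Then it is Unique Games hard to distinguish instances of total weight one with optimum at least $c-\eta'$ from those with optimum at most $c'+\eta'$. A proof that Unique Games hardness is NP-hardness has recently been announced \cite{UG26}; we do not use it. Let
\[
\alpha=\inf\ \OPT/\SDP
\]
over all instances with $\SDP>0$. This is the integrality ratio of the zero-temperature problem.

\begin{theorem}\label{th:ratio}
For every finite list of nonnegative interactions with arbitrary centered fields, and every $\varepsilon>0$, the quantity $\ln Z$ has a randomized polynomial-time $(\alpha-\varepsilon)$-approximation. An $(\alpha+\varepsilon)$-approximation is Unique Games hard. The same holds without fields, with $\alpha$ defined without fields, if $q=2$ and the list contains the cut interaction.
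\end{theorem}

To prove this, discard the factors that vanish identically. Eq.~(\ref{gibbs}) for the uniform law then gives $\ln Z\ge n\ln q+c_1W$, where $c_1>0$ depends only on the list. So Theorem \ref{th:tower} can be made to give $|\Phi-\ln Z|\le\varepsilon'\ln Z$ with probability at least $3/4$, for any fixed $\varepsilon'>0$. The tower is an instance of the same problem. In the case without fields we ensure this by using the gadget (\ref{cutgadget}). Its relaxation satisfies $\alpha\Phi\le\alpha\,\SDP\le\Phi$, and the algorithm returns $\alpha\,\SDP/(1+\varepsilon')$.

For hardness, choose an instance and $\eta'$ with $c'+\eta'<(\alpha+\varepsilon)(c-\eta')$. By Eq.~(\ref{cold}), with $\beta$ a large multiple of $n$, an $(\alpha+\varepsilon)$-approximation separates Raghavendra's two cases. This proves the theorem.

Three examples show what these results give.

\emph{Antiferromagnetic Ising model.} Let $H=\sum w_{ij}\ind[\sigma_i\ne\sigma_j]$. With the gadget (\ref{cutgadget}) the tower is a weighted Max-Cut instance. The Goemans--Williamson algorithm \cite{GW95} therefore approximates $\ln Z$ with any ratio below $0.878\ldots$, on all graphs and at all temperatures. Any larger ratio is Unique Games hard by \cite{KKMO07,MOO10} and Eq.~(\ref{cold}). The ratio obtained in \cite{LR16} was $1/2$.

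\emph{Bipartite Ising model.} Let $H={\bm x}^{\sf T}J{\bm y}$, with $\pm1$ spins and an arbitrary real matrix $J$. Now $W$ may be much larger than $\ln Z$, so we return to Eq.~(\ref{main}). Grothendieck's inequality states that $\sum J_{ij}\langle u_i,v_j\rangle\le K_G\OPT$ for vectors of norm at most one in a Hilbert space. Write
\[
Y_iY_j-X_iX_j=(Y_i-X_i)Y_j+X_i(Y_j-X_j).
\]
By Eq.~(\ref{couple}), $\|Y_i-X_i\|_{L^2}\le2\sqrt\delta$. The last term in Eq.~(\ref{main}) is therefore at most $4\sqrt\delta K_G\OPT$. Since $\ln Z\ge\max(\OPT,n\ln2)$, the tower has arbitrarily small relative error.

Its objective is ${\bm x}^{\sf T}\hat J{\bm y}+{\bm a}\cdot{\bm x}+{\bm b}\cdot{\bm y}$. Adding two spins gives the bilinear form
\[
{\bm x}^{\sf T}\hat J{\bm y}+y_0\,{\bm a}\cdot{\bm x}+x_0\,{\bm b}\cdot{\bm y}.
\]
Its maximum is $\max(\Phi,\Phi')$, where $\Phi'$ is the tower optimum with ${\bm b}$ replaced by $-{\bm b}$. Exchanging the two coordinates of each mark reverses the sign of the centered gadget field, so $\Phi'$ has the same law as $\Phi$. The semidefinite relaxation of this form \cite{AN06} thus approximates $\ln Z$ with any ratio below $1/K_G$. Any larger ratio is Unique Games hard by \cite{RS09} and Eq.~(\ref{cold}).

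\emph{Metric models.} Let $U=-\beta\sum w_{ij}d(\sigma_i,\sigma_j)$ for a metric $d$, with arbitrary fields. Consider the linear programming relaxation
\begin{equation}
\LP=\max_{b,p}\Big[\sum_i\langle p_i,h_i\rangle+\sum_aw_a\langle b_a,\phi_a\rangle\Big],
\label{LP}
\end{equation}
where $p_i$ is a law on $[q]$ and $b_a$ is a law for ${\bm\sigma}_a$ with marginals $p_i$. The rounding of Kleinberg and Tardos \cite{KT02} produces a random configuration with exactly the marginals $p_i$. Its expected distance across each edge $a$ is at most $\theta\langle b_a,d\rangle$. Here $\theta=2$ for the Potts metric $\ind[\sigma\ne\sigma']$, and $\theta=O(\ln q)$ for every metric by the tree embedding of \cite{FRT04}. Hence
\begin{equation}
\OPT(\beta)\le\LP(\beta)\le\OPT(\beta/\theta).
\label{KT}
\end{equation}
The written-out tower of Eq.~(\ref{soft}) is again a metric model. Its $\LP$ value lies between the tower optima for $(\beta,\lambda)$ and for $(\beta/\theta,\lambda/\theta)$. Taking $\lambda$ large, we compute in polynomial time, with probability at least $3/4$, a number in
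\[
\big[\ln Z(\beta)-\varepsilon n,\ \ln Z(\beta/\theta)+\varepsilon n\big].
\]
This holds on every graph, for arbitrary weights and fields.

\section{Relation to the Bethe approximation}
\label{sec:bethe}

From now on the sites of each factor are distinct. Let ${\cal C}$ be the bipartite incidence graph of the sites and the factors, and let its girth be at least $g$. The Bethe value $\ln Z_B$ is defined by adding
\[
\sum_aS(b_a)+\sum_i(1-\deg i)\,S(p_i)
\]
to the objective in Eq.~(\ref{LP}) \cite{YFW05}. Vontobel \cite{Vo13} proved that
\begin{equation}
Z_B=\limsup_{M\to\infty}\big\langle Z({\cal C}')\big\rangle^{1/M},
\label{covers}
\end{equation}
where the average is over the $M$-fold covers ${\cal C}'$ of ${\cal C}$, with lifted weights and fields. Ruozzi used this to prove $Z\ge Z_B$ for binary log-supermodular models \cite{Ru12}. He also showed that the inequality fails for the ferromagnetic Potts model with arbitrary fields \cite{Ru13}.

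Write $\phi\preceq\psi$ if $\LP^\phi\le\OPT^\psi$ for all graphs, weights and fields. This is the general form of a bound on the integrality gap, and Eq.~(\ref{KT}) is an instance of it. We show that this relation governs the Bethe error.

The main step is to compare the towers $\hat{\cal C}$ and $\hat{\cal C}'$ built over ${\cal C}$ and over an $M$-fold cover. We claim that
\begin{equation}
\Big|\E\,\LP(\hat{\cal C})-\frac1M\E\,\LP(\hat{\cal C}')\Big|\le\frac{C\,W}{g},
\label{local}
\end{equation}
where $C$ depends only on $q$ and $k$. Such linear programs are known to be locally approximable \cite{Yo11}. Here we need a constant that does not depend on the tower parameters, and we obtain it by optimizing the gauge with a first-order method.

Sites that belong to no factor contribute equally to both terms, so we omit them. Denote the factors of a tower by $c$, its sites by $v$, and its fields by $\hat h_v$. Let $b_{c,v}$ be the marginal of $b_c$ at $v$. Introduce gauge variables $\nu_{cv}\in[0,1]^q$ and the Lagrangian
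\begin{align*}
{\cal L}(b,p;\nu)={}&\sum_v\langle p_v,\hat h_v\rangle+\sum_cw_c\langle b_c,\phi_c\rangle\\
&+\sum_cw_c\sum_{v\in c}\langle\nu_{cv},\,p_v-b_{c,v}\rangle ,
\end{align*}
where the laws $b_c$ and $p_v$ are now unrelated. Minimizing over $\nu_{cv}$ subtracts $w_c$ times the total variation distance between $p_v$ and $b_{c,v}$. This marginal of $b_c$ can be corrected by changing coordinate $v$ with a probability equal to that distance, which costs no more than the amount subtracted. So the saddle value of ${\cal L}$ is the $\LP$ value.

Give the points $y=(b,p,\nu)$ the Euclidean norm
\[
\|y\|^2=\sum_cw_c\Big[|b_c|^2+\sum_{v\in c}\big(|p_v|^2+|\nu_{cv}|^2\big)\Big].
\]
In this norm the affine vector field $V=(-\nabla_{b,p}{\cal L},\nabla_\nu{\cal L})$ is Lipschitz with constant $\Lambda=(1+kq^{k-1})^{1/2}$. Indeed, each marginalization has operator norm at most $q^{(k-1)/2}$. Let $y'_0$ consist of uniform laws and $\nu=0$. Every feasible point is within squared distance $(1+k+kq)W$ of $y'_0$. With $\Pi$ the projection onto the feasible set, iterate
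\begin{align*}
y_r&=\Pi\big(y'_{r-1}-V(y'_{r-1})/\Lambda\big),\\
y'_r&=\Pi\big(y'_{r-1}-V(y_r)/\Lambda\big).
\end{align*}
The basic inequality for this extragradient method \cite{Ne04} states that, for every feasible $y$,
\[
\langle V(y_r),y_r-y\rangle\le\tfrac\Lambda2\big(\|y'_{r-1}-y\|^2-\|y'_r-y\|^2\big).
\]
Sum it over $r=1,\dots,N$. Since ${\cal L}$ is affine in $(b,p)$ and in $\nu$ separately, the sum bounds the duality gap of the average $\bar y$ of $y_1,\dots,y_N$. Consequently
\begin{equation}
|{\cal L}(\bar y)-\LP|\le\Lambda(1+k+kq)W/(2N).
\label{gap}
\end{equation}

Attach each $p_v$, $b_c$ and $\nu_{cv}$ to the site, factor or edge of ${\cal C}$ over which it lies. The projection acts on each of these variables separately, and each of the $2N$ updates passes information at most one step along ${\cal C}$. Thus ${\cal L}(\bar y)$ is a sum of terms indexed by the nodes of ${\cal C}$. Each term is determined by the model and the data $\omega_i$ in the ball of radius $2N+2$ around its node.

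If $g\ge4N+6$, the covering map is an isomorphism on these balls. The $\omega_i$ are independent and identically distributed, so $\E{\cal L}(\bar y)$ for ${\cal C}'$ is exactly $M$ times that for ${\cal C}$. Eq.~(\ref{gap}) with $N=\lfloor(g-6)/4\rfloor$ proves Eq.~(\ref{local}) for $g\ge10$. For smaller $g$, the difference in Eq.~(\ref{local}) is at most $W$, as is seen by replacing every interaction by its minimum.

Now let $\phi\preceq\psi$. On each tower,
\[
\Phi^\phi\le\LP^\phi\le\Phi^\psi .
\]
Keep ${\cal C}$ and ${\cal C}'$ fixed and let $\varepsilon\to0$ in Theorem \ref{th:tower}. The constant in Eq.~(\ref{local}) is unaffected, and we obtain
\begin{align*}
\tfrac1M\ln Z^\phi({\cal C}')&\le\ln Z^\psi({\cal C})+CW/g,\\
\ln Z^\phi({\cal C})&\le\tfrac1M\ln Z^\psi({\cal C}')+CW/g .
\end{align*}
These hold for every cover. Eq.~(\ref{covers}) gives the first part of our last theorem.

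\begin{theorem}\label{th:bethe}
If $\phi\preceq\psi$, then every model of girth at least $g$ satisfies
\begin{align}
\ln Z_B^\phi&\le\ln Z^\psi+CW/g,\label{B1}\\
\ln Z^\phi&\le\ln Z_B^\psi+CW/g,\label{B2}
\end{align}
with $C=C(q,k)$, regardless of the degrees and the fields. Conversely, suppose that Eq.~(\ref{B1}) holds for all such models with an error $\varepsilon_g(n+W)$, for some sequence $\varepsilon_g\to0$. Then $\phi\preceq\psi$.
\end{theorem}

For the converse, multiply the weights and fields by $\beta\to\infty$. On a fixed graph the entropy terms are bounded, so $\LP^\phi\le\OPT^\psi+\varepsilon_gW$ whenever the girth is at least $g$.

We pass to an arbitrary model by the usual random construction of large-girth instances (cf.~\cite{FV98}). Replace each site by $N$ clones, each with the field $h_i/N$. Replace each factor by $rN$ copies of weight $w_a/(rN)$, and attach each copy to independent uniform clones of its sites. Any solution of Eq.~(\ref{LP}) lifts, so $\LP^\phi$ does not decrease.

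For a fixed assignment of the clones, the expected objective for $\psi$ is the mean of the original objective under a product law. It is therefore at most the original $\OPT^\psi$. By Hoeffding's inequality, the objective exceeds its mean by $\varepsilon W$ with probability at most $e^{-2\varepsilon^2rN}$. If $r>n\varepsilon^{-2}\ln q$, a union bound covers all $q^{nN}$ assignments.

As $N\to\infty$, the expected number of cycles shorter than $g$ stays bounded. Deleting one factor from each such cycle changes all the values by $O(1/N)$. Hence the original model satisfies $\LP^\phi\le\OPT^\psi+(\varepsilon+\varepsilon_g)W$. Letting $\varepsilon\to0$ and $g\to\infty$ completes the proof.

For metric models, Eq.~(\ref{KT}) and Theorem \ref{th:bethe} give
\begin{equation}
Z_B(\theta\beta)\,e^{-O(W/g)}\le Z(\beta)\le Z_B(\beta/\theta)\,e^{O(W/g)} .
\label{metric}
\end{equation}
Here $W$ is the total weight at inverse temperature $\beta$, and the implied constants depend only on $q$.

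For the Potts metric, the first inequality fails for every $\theta<2-2/q$. To see this, take the example of \cite{KT02}: the complete graph on $q$ sites, with a large field forbidding color $i$ at site $i$. Every allowed coloring has at least $q-1$ disagreeing edges. The relaxation, with $p_i$ uniform on the allowed colors, pays only $q/2$. The converse part of Theorem \ref{th:bethe} then applies.

\section{Discussion and Conclusions}
\label{sec:con}

The entropy of a variable can be represented by fields acting on finitely many copies of it. Gluing these copies along a random tree of constant size turns the free energy of any $q$-ary model into a MAP value with the same interactions. For families with arbitrary fields, the two problems therefore have the same approximability, and the basic semidefinite relaxation of the tower is optimal under Unique Games hardness. The linear relaxation of the tower takes nearly the same value on a graph of large girth and on its covers, which gives the two-sided comparison with the Bethe value. Taking $\psi=\phi$ in Theorem \ref{th:bethe} settles when the loop series can be neglected. Its logarithm is $o(n+W)$ on all graphs of growing girth, at all temperatures and fields, if and only if the linear relaxation of MAP is tight.

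These results concern $\ln Z$ at the extensive scale, and they do not approximate $Z$ within a factor $1+\varepsilon$. Several questions remain. (1) The tower is larger than the model by a factor exponential in a power of $1/\varepsilon$. Can the factor be made polynomial? For log-supermodular models this would bear directly on the approximate counting problem studied in \cite{LY26}. (2) Theorem \ref{th:ratio} needs either fields or the cut interaction. What is the optimal ratio for families that have neither? (3) Does $\phi\preceq\psi$ imply $Z_B^\phi\le Z^\psi$ on every graph, with no error term? That would extend Ruozzi's theorem to all alphabets and all interactions. (4) The reduction is randomized. Can an explicit tower of polynomial size do the same work?

Two further directions seem natural. The first is to extract marginals and samples from a solution of the tower, as decoding and image reconstruction require. The second is to treat continuous alphabets, for which both the gadget and the counting of its states in Eq.~(\ref{marks}) have to be replaced.

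\end{document}
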